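\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{disc}[thm]{Discussion}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ann}{ann}
\def\D{{\mathbf D}}
\def\fb{{\mathfrak{b}}}
\def\fB{{\mathfrak{B}}}
\def\fm{{\mathfrak{m}}}
\def\fp{{\mathfrak{p}}}
\def\lra{\longrightarrow}

\begin{document}

\title[A BIMODULE OVER THE FROBENIUS SKEW POLYNOMIAL RING]{A BIMODULE OVER THE FROBENIUS SKEW POLYNOMIAL RING AND THE DUALITY OF SHARP AND YOSHINO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the duality, due to Sharp and Yoshino, between left and right modules over the Frobenius skew polynomial ring $R[x,f]$ that are reflexive with respect to an injective $R$-module $I$. The sequences of elements of $I$ form a bimodule over $R[x,f]$, and both functors in the duality turn out to be Hom into this one bimodule.
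\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\sc Introduction}

Fix a commutative ring $R$ of prime characteristic $p$, with Frobenius endomorphism $f$, and let $A=R[x,f]$ be the ring obtained by adjoining to $R$ an element $x$ subject to the relations $xr=r^px$ for $r\in R$. Thus a left $A$-module is an $R$-module $H$ with an additive operator satisfying $x(rh)=r^p(xh)$, and a right $A$-module is an $R$-module $M$ with an additive operator satisfying $(mr^p)x=(mx)r$. We call $R$ \emph{$F$-finite} if it is Noetherian and $f$ is finite.

An additive map $\theta$ between $R$-modules is \emph{$p^{-1}$-linear} if $\theta(r^py)=r\theta(y)$ for all $r$ and $y$. For an $R$-module $I$, let $I^\flat$ be the set of $p^{-1}$-linear maps $R\to I$, made into an $R$-module by $(s\theta)(r)=\theta(sr)$. Suppose that we are given an $R$-isomorphism
$$
\Psi: I\stackrel{\cong}{\lra} I^\flat .
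$$
This is the same thing as a bimodule isomorphism ${}_fI\to\Hom_{rR}(R_f,I)$ in the notation of R. Y. Sharp and Y. Yoshino \cite{SY}, since on both of those bimodules the left action of $s$ is the right action of $s^p$.

Put $X^\vee=\Hom_R(X,I)$, and call $X$ \emph{$I$-reflexive} if the evaluation map $\omega_X:X\to X^{\vee\vee}$ is bijective. Let $\mathcal L_I$ and $\mathcal R_I$ be the full categories of left and of right $A$-modules whose underlying $R$-modules are $I$-reflexive. Sharp and Yoshino attach to a left $A$-module $H$ a right module $\D(H)=H^\vee$, and to a right $A$-module $M$ a left module $\D'(M)=M^\vee$. On homomorphisms, both $\D$ and $\D'$ are $(-)^\vee$. The actions of $x$ (see \cite[1.12 and 1.15]{SY}) are
\begin{equation}\label{SYact}
(\lambda x)(h)=\Psi\big(\lambda(xh)\big)(1),\qquad
(x\mu)(m)=\Psi^{-1}\big(r\mapsto\mu(mrx)\big)
\end{equation}
for $\lambda\in H^\vee$, $h\in H$, $\mu\in M^\vee$ and $m\in M$. Their main result \cite[Theorem 1.20]{SY} reads as follows.

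\vspace{0.1in}

\noindent{\bf Theorem.} {\it If $R$ is $F$-finite and $I$ is injective, then, for every choice of $\Psi$, the functors $\D$ and $\D'$ are mutually inverse anti-equivalences between $\mathcal L_I$ and $\mathcal R_I$.}

\vspace{0.1in}

In \cite{SY}, each of the two functors is built from a chain of bimodule isomorphisms over $R$ and is checked to respect homomorphisms. The actions are then made explicit, and two further calculations show that $\omega_H$ and $\omega_M$ commute with $x$. The case of Matlis duality over a complete local ring was found independently by M. Blickle and G. B\"ockle \cite[Section 5.1]{BB}, whose argument is that $(-)^\vee$ commutes with restriction of scalars along $f$. That argument shows quickly that $\D$ is an equivalence. To identify the inverse with $\D'$ by means of $\omega$, one must still show that the commutation isomorphism is compatible with double duality. There are also versions for dualizing complexes. J. Baudin \cite[Section 4]{Bau} constructs the two kinds of action on Hom modules explicitly, while F. Ren \cite{Ren} puts the commutation argument into the setting of lax equalizers and treats double duality in a separate theorem.

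All of these approaches dualize over $R$ and then carry the action of $x$ across. Here we dualize over $A$ from the start. We make the set $U$ of all sequences in $I$ into an $(A,A)$-bimodule and show that, for left and right modules $X$ alike, taking the $0$th term gives
$$
\Hom_A(X,U)\cong\Hom_R(X,I).
$$
This one isomorphism replaces the separate verifications that the two actions are well defined, that they are functorial, and that they are compatible with evaluation, because those properties hold for Hom into any bimodule. The proof, in \ref{adj}--\ref{main}, quotes no result. It uses neither $F$-finiteness nor injectivity, which serve only to guarantee that some $\Psi$ exists. We prove that existence in Lemma \ref{exist}, so that the complete local case is obtained in full. In \S2 we note that $U$ also explains the behaviour of graded annihilators under the duality.

The ingredients are classical. Duality with respect to a bimodule goes back to K. Morita and G. Azumaya (see \cite[\S\S20, 23]{AF}). Remark \ref{adj} is the usual adjunction for restriction of scalars, on which the earlier proofs also rely. As a left module, $U$ is the coinduced module $\Hom_R(A,I)$, a skew relative of the modules of inverse polynomials and power series studied by D. G. Northcott \cite{No} and A. S. McKerrow \cite{McK}. What appears to be new is the observation that this left module has a commuting right action for which it is again coinduced from $I$, and the use of this to prove the theorem.

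\section{\sc The bimodule of sequences and the duality theorem}

Until the end of the proof of Theorem \ref{main}, $I$ is any $R$-module with a given isomorphism $\Psi:I\to I^\flat$.

\begin{rmk}\label{adj}
For an $R$-module $X$, the $R$-linear maps $\gamma:X\to I^\flat$ correspond bijectively to the $p^{-1}$-linear maps $\theta:X\to I$, by the mutually inverse rules
$$
\theta(y)=\gamma(y)(1),\qquad \gamma(y)(r)=\theta(ry).
$$
Let $\tau:I\to I$ be the $p^{-1}$-linear map that corresponds to $\Psi$, so that $\tau(z)=\Psi(z)(1)$. As $\Psi$ is an isomorphism, \emph{every $p^{-1}$-linear map $\theta:X\to I$ equals $\tau\circ\lambda$ for exactly one $\lambda\in X^\vee$}, namely $\lambda(y)=\Psi^{-1}(r\mapsto\theta(ry))$.
\end{rmk}

\begin{disc}\label{U}
Let $U$ be the additive group of all sequences $u=(u_0,u_1,\ldots)$ in $I$. For $r\in R$, set
\begin{align*}
(ru)_n&=r^{p^n}u_n, & (xu)_n&=u_{n+1},\\
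(ur)_n&=ru_n, & (ux)_n&=\tau(u_{n+1}).
\end{align*}
These rules make $U$ an $(A,A)$-bimodule. Indeed,
\begin{align*}
(x(ru))_n&=r^{p^{n+1}}u_{n+1}=(r^p(xu))_n,\\
((ur^p)x)_n&=r\,\tau(u_{n+1})=((ux)r)_n,\\
((ru)x)_n&=r^{p^n}\tau(u_{n+1})=(r(ux))_n .
\end{align*}
The first two lines give the two module structures, and the third shows that the left action of $R$ commutes with the right action of $x$. The two actions of $R$ commute because $R$ is commutative, and the shift $u\mapsto xu$ commutes with the right actions because their formulas are the same for every $n$.

Consequently $X^*:=\Hom_A(X,U)$ is a right $A$-module when $X$ is a left one, by $(ga)(y)=g(y)a$, and a left $A$-module when $X$ is a right one, by $(ag)(y)=a\,g(y)$. In either case $(-)^*$ is a contravariant functor. We write $g_n:X\to I$ for the $n$th component of a map $g:X\to U$.
\end{disc}

\begin{prop}\label{rep}
For every left or right $A$-module $X$, the map $g\mapsto g_0$ is a natural isomorphism of $R$-modules $X^*\to X^\vee$.
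\end{prop}

\begin{proof}
Since $(ru)_0=ru_0=(ur)_0$, the map takes values in $X^\vee$ and is $R$-linear, and it is clearly natural. We must show that each $g_0\in X^\vee$ comes from exactly one $g\in X^*$.

If $X$ is a left module, an additive map $g:X\to U$ is $A$-linear precisely when
$$
g_{n+1}(y)=g_n(xy)\quad\text{and}\quad g_n(ry)=r^{p^n}g_n(y)\qquad\text{for all } n,\ r,\ y.
$$
The first condition says that $g_n(y)=g_0(x^ny)$. The second then holds because $x^nr=r^{p^n}x^n$.

If $X$ is a right module, $g$ is $A$-linear precisely when
$$
g_n\in X^\vee\quad\text{and}\quad\tau(g_{n+1}(y))=g_n(yx)\qquad\text{for all } n,\ y.
$$
Given $g_n\in X^\vee$, the map $y\mapsto g_n(yx)$ is $p^{-1}$-linear. By Remark \ref{adj}, there is therefore exactly one choice of $g_{n+1}$, namely $g_{n+1}(y)=\Psi^{-1}(r\mapsto g_n(yrx))$.
\end{proof}

We can now prove the theorem of the Introduction, without its hypotheses on $R$ and $I$.

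\begin{thm}\label{main}
Let $I$ be an $R$-module and $\Psi:I\to I^\flat$ an isomorphism. The formulas \eqref{SYact} define contravariant functors $\D$ and $\D'$, each naturally isomorphic to $\Hom_A(-,U)$. They restrict to mutually inverse anti-equivalences between $\mathcal L_I$ and $\mathcal R_I$, the isomorphisms $\Id\cong\D'\circ\D$ and $\Id\cong\D\circ\D'$ being given by $\omega$.
\end{thm}

\begin{proof}
Identify $X^*$ with $X^\vee$ by Proposition \ref{rep}. According as $X$ is a left or a right module, the values of $g_1$ found above give
$$
(gx)_0(y)=\tau(g_1(y))=\tau(g_0(xy))\quad\text{or}\quad
(xg)_0(y)=g_1(y)=\Psi^{-1}(r\mapsto g_0(yrx)).
$$
These are the formulas \eqref{SYact}, so $\D$ and $\D'$ are the two functors $(-)^*$.

The natural evaluation map $e_X:X\to X^{**}$, given by $e_X(y)(g)=g(y)$, is $A$-linear because each $g$ is. Under our identification, $e_X(y)$ becomes $g_0\mapsto g_0(y)$, so that $e_X$ becomes $\omega_X$. Hence $X$ is $I$-reflexive if and only if $e_X$ is an isomorphism of $A$-modules. In that case $X^*$ is $I$-reflexive too, since $(e_X)^*\circ e_{X^*}=\Id_{X^*}$. Thus the functors interchange $\mathcal L_I$ and $\mathcal R_I$, and on these categories $e$ is an isomorphism from the identity to their composite in either order.
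\end{proof}

To apply the theorem one needs a $\Psi$. Its existence is \cite[Lemma 1.4]{SY}, which is deduced there from a local result of Yoshino. We prove it directly, by the standard socle computation. We use the following facts of E. Matlis about a Noetherian ring $R$ (see \cite[\S18]{Mat}). Every injective $R$-module is a direct sum of injective envelopes $E_R(R/\fp)$, with $\fp$ prime. Each element of $E_R(R/\fp)$ is killed by a power of $\fp$, and the elements killed by $\fp$ form an essential submodule isomorphic to the field of fractions of $R/\fp$.

\begin{lem}\label{exist}
If $R$ is $F$-finite and $I$ is an injective $R$-module, then $I\cong I^\flat$.
\end{lem}

\begin{proof}
As $f$ is finite, the image of each $\theta\in I^\flat$ is a finitely generated submodule of $I$. Hence $(-)^\flat$ commutes with direct sums, and we may take $I=E_R(R/\fp)$. Identify $(0:_I\fp)$ with the field of fractions $K$ of $R/\fp$. It suffices to show that $I^\flat$ is also an injective envelope of $K$.

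The first bijection in Remark \ref{adj}, which does not involve $\Psi$, identifies $\Hom_R(-,I^\flat)$ with restriction of scalars along $f$ followed by $\Hom_R(-,I)$. This functor is exact, so $I^\flat$ is injective.

Let $\theta\in I^\flat$. Some $\fp^n$ kills the image of $\theta$, so $s^{np}\theta=0$ for all $s\in\fp$, and therefore a power of $\fp$ kills $\theta$. Hence $V:=(0:_{I^\flat}\fp)$ is essential in $I^\flat$.

Finally, $V$ consists of the $\theta$ that vanish on $\fp$. These take values in $K$, since $s\,\theta(r)=\theta(s^pr)=0$ for $s\in\fp$. So $V$ is the module of $p^{-1}$-linear maps $R/\fp\to K$. Each of them extends uniquely to a $p^{-1}$-linear map $K\to K$, by $\theta(a/b^p)=\theta(a)/b$. Raising values to the $p$th power now gives $V\cong\Hom_{K^p}(K,K^p)$, with scalars acting through the first argument. This space has dimension $[K:K^p]<\infty$ over $K^p$, hence dimension $1$ over $K$. Thus $V\cong K$.
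\end{proof}

\begin{cor}[{\cite[Corollary 1.21]{SY}}; compare {\cite[Section 5.1]{BB}}]
Let $(R,\fm)$ be a complete $F$-finite local ring and let $I=E_R(R/\fm)$. Then an isomorphism $\Psi$ exists. For any choice of it, $\D$ and $\D'$ are mutually inverse anti-equivalences between the left $A$-modules that are Artinian over $R$ and the right $A$-modules that are Noetherian over $R$. The same holds with `Artinian' and `Noetherian' interchanged.
\end{cor}

\begin{proof}
By Matlis duality \cite[Theorem 18.6]{Mat}, Artinian and Noetherian $R$-modules are $I$-reflexive, and $(-)^\vee$ interchanges the two classes. Apply Lemma \ref{exist} and Theorem \ref{main}.
\end{proof}

\section{\sc An application to graded annihilators}

Keep the hypotheses of Theorem \ref{main}. Let $\fB$ be a graded two-sided ideal of $A$, so that $\fB=\bigoplus_{n\ge0}\fb_nx^n$ for ideals $\fb_0\subseteq\fb_1\subseteq\cdots$ of $R$. Such an ideal kills the same elements of $U$ from either side.

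\begin{lem}\label{sym}
For $u\in U$, each of the conditions $\fB u=0$ and $u\fB=0$ is equivalent to the condition that $\fb_nu_n=0$ for all $n$.
\end{lem}

\begin{proof}
For $r\in\fb_n$ and $k\geq0$ we have
$$
(rx^nu)_k=r^{p^k}u_{n+k},\qquad (urx^n)_k=\tau^n(ru_{n+k}).
$$
Since $\fb_n\subseteq\fb_{n+k}$, the last condition of the lemma implies the other two. For the converses, take $k=0$. If $\fB u=0$, we get $\fb_nu_n=0$ at once. If $u\fB=0$, we get $\tau^n(\fb_nu_n)=0$. Now $\tau$ carries submodules to submodules, and it kills no non-zero submodule $N$, by the uniqueness in Remark \ref{adj} applied to the inclusion $N\to I$. So again $\fb_nu_n=0$.
\end{proof}

\begin{prop}\label{ann}
For every left $A$-module $H$ and every right $A$-module $M$,
$$
\ann_{\D(H)}\fB=\D(H/\fB H)\quad\text{and}\quad\ann_{\D'(M)}\fB=\D'(M/M\fB),
$$
as submodules of $\D(H)$ and $\D'(M)$ respectively.
\end{prop}

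\begin{proof}
Let $g\in M^*$. By Lemma \ref{sym}, $\fB g(M)=0$ if and only if $g(M)\fB=0$, that is, if and only if $g(M\fB)=0$. The argument for $H$ is the same with the sides interchanged.
\end{proof}

In particular, a graded two-sided ideal that kills a module kills its dual. If $I$ is an injective cogenerator, the converse holds as well, and the case $\fB=Ax$ shows that $M=Mx$ if and only if $x$ acts injectively on $\D'(M)$. This recovers \cite[2.2, 2.3(ii) and 2.4]{SY}, with no need for $R$ to be complete or for $M$ to be Noetherian.

\begin{thebibliography}{9}

\bibitem{AF} F. W. Anderson and K. R. Fuller, \emph{Rings and categories of modules}, 2nd ed., Graduate Texts in Mathematics 13, Springer, New York, 1992.

\bibitem{Bau} J. Baudin, \emph{Duality between Cartier crystals and perverse $\mathbb F_p$-sheaves, and application to generic vanishing}, arXiv:2306.05378.

\bibitem{BB} M. Blickle and G. B\"ockle, \emph{Cartier modules: finiteness results}, J. reine angew. Math. 661 (2011), 85--123.

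\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{McK} A. S. McKerrow, \emph{On the injective dimension of modules of power series}, Quart. J. Math. Oxford (2) 25 (1974), 359--368.

\bibitem{No} D. G. Northcott, \emph{Injective envelopes and inverse polynomials}, J. London Math. Soc. (2) 8 (1974), 290--296.

\bibitem{Ren} F. Ren, \emph{Frobenius--Cartier duality via lax equalizers}, arXiv:2609.10140.

\bibitem{SY} R. Y. Sharp and Y. Yoshino, \emph{Right and left modules over the Frobenius skew polynomial ring in the $F$-finite case}, Math. Proc. Cambridge Philos. Soc. 150 (2011), 419--438; arXiv:1008.3763.

\end{thebibliography}

\end{document}
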